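\documentclass[12pt,a4paper,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand\mi{\mathrm{i}}
\newcommand\eps{\varepsilon}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}

\title{Heteroclinic orbits to sinks are not complex entire:\\
a proof by one contour integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $\Gamma$ be a heteroclinic orbit of a semilinear analytic semigroup. Suppose that its source has finite, real, semisimple, non-resonant unstable spectrum, and that its target is linearly stable. Fiedler and Stuke proved that $\Gamma$ is not an entire function of complex time. We give a short proof under the same hypotheses. We integrate around a trapezoid in the time plane: one side contributes in proportion to its length, while the other three contribute a bounded amount. This contradicts Cauchy's theorem.

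\smallskip\noindent
An independent argument treats their principal example,
\[
w_t=w_{xx}+6w^2-\lambda
\]
with Neumann boundary conditions. Here all entire solutions are stationary. Their restrictions on the parameter, the Morse index and the target can therefore be dropped, also for blow-up in the associated Schr\"odinger equation.
\end{abstract}

\section{Introduction and main results}

\subsection{The idea}

Solutions of analytic parabolic equations extend from real times $r$ to nearby complex times $t=r+\mi s$. Masuda \cite{Masuda} used this to pass around real blow-up. Fiedler and Stuke \cite{FS} showed that bounded heteroclinic orbits $\Gamma$, from an equilibrium $W_-$ to an equilibrium $W_+$, also meet singularities in complex time, under suitable spectral conditions. Our proof of their theorem rests on one observation:
\begin{center}
\emph{If $\Gamma$ were entire, the integral of $\Gamma-W_+$ would not depend on the path.}
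\end{center}
Integrate from $0$ to $\mi s$. Along the imaginary axis the orbit stays near $W_-$, so the integral grows linearly in $s$. For suitable large $s$ there is a second path, along which the orbit is exponentially close to $W_+$ most of the time. Along that path the integral stays bounded.

\subsection{Semigroup setting}

We use the setting of \cite{FS}. Let $A$ generate an analytic semigroup on a complex Banach space $X$. Fix $0\le\alpha<1$, and let $\|\cdot\|$ be the norm of the fractional power space $X^\alpha$; see \cite{Henry}. Let $f\colon X^\alpha\to X$ be complex Fr\'echet differentiable, with $f'$ bounded on bounded sets. We consider
\begin{equation}\label{sgr}
\dot w=Aw+f(w).
\end{equation}
An equilibrium $W$ is \emph{hyperbolic} if the spectrum of $A+f'(W)$ avoids the imaginary axis. It is \emph{linearly asymptotically stable} if this spectrum lies in the open left half plane. Eigenvalues $\mu_1,\dots,\mu_d$ are \emph{non-resonant} if
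\[
\mu_j\ne m_1\mu_1+\dots+m_d\mu_d
\]
for all $j$ and all integers $m_k\ge0$ with $m_1+\dots+m_d\ge2$.

A \emph{heteroclinic orbit} $\Gamma\colon W_-\leadsto W_+$ is a non-constant solution on $\R$ which converges in $X^\alpha$ to equilibria $W_\pm$ as $r\to\pm\infty$. A \emph{complex entire extension} of $\Gamma$ is a holomorphic map $\C\to X^\alpha$ which agrees with $\Gamma$ on $\R$.

\subsection{Abstract result}

The following is the main theorem of Fiedler and Stuke, \cite[theorem 1.1]{FS}.

\begin{thm}\label{main}
Suppose that
\begin{itemize}
\item[(i)] $\Gamma\colon W_-\leadsto W_+$ is a heteroclinic orbit of \eqref{sgr}, and $W_\pm$ are hyperbolic;
\item[(ii)] $W_+$ is linearly asymptotically stable;
\item[(iii)] the local unstable manifold of $W_-$ has finite dimension $d$;
\item[(iv)] the unstable part of $A+f'(W_-)$ is diagonalizable, and its eigenvalues $\mu_1,\dots,\mu_d$ are real and non-resonant.
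\end{itemize}
Then $\Gamma$ has no complex entire extension.
\end{thm}

Ushiki \cite{Ushiki} found a related obstruction for entire diffeomorphisms of the plane. Stuke \cite{Stuke} treated one-dimensional fast unstable manifolds of parabolic equations, using Vitali's theorem. The only earlier proof of theorem \ref{main} known to us is the one in \cite{FS}. From it we take the use of Poincar\'e linearization to obtain recurrence in imaginary time, and the use of continuous dependence to carry each return towards $W_+$.

Cauchy's theorem was applied to this problem by Fiedler \cite{Fiedler}, for ODEs. He linearizes at both equilibria and compares the Fourier coefficients of two quasi-periodic expansions. Our integral corresponds to the zeroth coefficient. His method allows saddle targets, but it needs finite-dimensional, real, non-resonant stable spectrum at $W_+$, and so it does not give theorem \ref{main}. The new step here is to close the contour along a tilted ray, on which $\Gamma-W_+$ is integrable. No expansion at $W_+$ is then needed. Section \ref{Comp} compares the result with the proof in \cite{FS}.

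\subsection{The quadratic heat equation}

The principal example in \cite{FS} is
\begin{equation}\label{heat}
w_t=w_{xx}+6w^2-\lambda\quad\text{for } 0<x<\tfrac12,\qquad w_x=0\quad\text{at } x=0,\tfrac12,
\end{equation}
with $X=L^2$ and $X^{1/2}=H^1$. Non-resonance is verified there by expansions of Weierstrass functions and a computer-assisted check. This covers heteroclinic orbits to the stable equilibrium, outside exceptional sets of $\lambda>0$. For non-homogeneous sources it requires Morse index at most $22$, or an orbit in a sufficiently fast unstable manifold; see \cite[theorems 1.2, 1.3]{FS}. The verification can be bypassed.

\begin{thm}\label{thmheat}
Let $\lambda\in\C$. Every solution of \eqref{heat} on $\R$ with a complex entire extension is an equilibrium.
\end{thm}

This is a parabolic analogue of the ODE theorems of Rellich and Wittich \cite{Rellich,Wittich}. The proof borrows a growth lemma from Wiman--Valiron theory \cite{Hayman,Macintyre}.

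\subsection{Heat versus Schr\"odinger equation}

On vertical time lines, $\psi(s)=w(r_0-\mi s)$ turns \eqref{heat} into
\begin{equation}\label{psi}
\mi\psi_s=\psi_{xx}+6\psi^2-\lambda,
\end{equation}
again with Neumann boundary conditions. We obtain \cite[theorem 1.4]{FS} without its spectral hypotheses.

\begin{cor}\label{corpsi}
Let $\lambda\in\R$, and let $\Gamma$ be a non-stationary real solution of \eqref{heat} which exists for all real times. Then there are $r_0\in\R$ and $0<s^*<\infty$ such that the solution of \eqref{psi} with $\psi(0)=\Gamma(r_0)$ exists for $|s|<s^*$, and $\|\psi(s)\|_{H^1}\to\infty$ as $s\to\pm s^*$.
\end{cor}

\subsection{Outline}

Section \ref{Rec} contains the whole proof of theorem \ref{main}. Sections \ref{Heat} and \ref{Schro} prove theorem \ref{thmheat} and corollary \ref{corpsi}, which are supplements and are not used for theorem \ref{main}. Section \ref{Dis} compares the proofs and notes their limits.

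\section{Recurrence contradicts Cauchy's theorem}\label{Rec}

We first state three textbook results. Each is also used in \cite{FS}.

\medskip\noindent
\textbf{(a) Continuous dependence} \cite[theorem 3.4.1]{Henry}. If $w_n,w$ solve \eqref{sgr} on $[0,R]$ and $w_n(0)\to w(0)$ in $X^\alpha$, then $w_n\to w$ in $X^\alpha$, uniformly on $[0,R]$.

\medskip\noindent
\textbf{(b) Linearized stability} \cite[theorem 5.1.1]{Henry}. By (ii), there are $\delta,\beta,C>0$ such that solutions of \eqref{sgr} satisfy
\begin{equation}\label{decay}
\|w(0)-W_+\|<\delta\quad\Longrightarrow\quad\|w(\rho)-W_+\|\le Ce^{-\beta\rho}\quad\text{for all }\rho\ge0.
\end{equation}
The same theorem applies to the tilted equation
\begin{equation}\label{tilt}
\dot w=e^{-\mi\theta}\big(Aw+f(w)\big)
\end{equation}
for small $\theta>0$. Indeed, $e^{-\mi\theta}A$ still generates an analytic semigroup, with the same space $X^\alpha$. By sectoriality and (ii), the spectrum of $A+f'(W_+)$ lies in a cone $|\arg(-\zeta)|\le\varphi<\pi/2$ and avoids $0$, so a small rotation keeps it in the open left half plane. We fix one such $\theta\in(0,\pi/2)$, and constants in \eqref{decay} which serve both equations.

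\medskip\noindent
\textbf{(c) Poincar\'e linearization} \cite[theorem 5.5]{IY}. Near a zero, a holomorphic vector field in $\C^d$ is biholomorphically conjugate to its linear part, provided that the eigenvalues are non-resonant and their convex hull omits $0$. By (iii) and (iv), this applies on the local unstable manifold of $W_-$. That manifold contains $\Gamma(r)$ for all sufficiently negative $r$, and it is holomorphic because $f$ is; see the fixed point construction in \cite[theorem 5.2.1]{Henry}. For such $r$ we therefore have
\begin{equation}\label{P}
\Gamma(r)=P\big(a_1e^{\mu_1r},\dots,a_de^{\mu_dr}\big).
\end{equation}
Here $a_j\in\C$, and $P$ is a holomorphic map from a neighborhood of $0\in\C^d$ to $X^\alpha$ with $P(0)=W_-$.

\begin{proof}[Proof of theorem \ref{main}]
Suppose that $\Gamma$ is entire. For a fixed $\zeta$ in the resolvent set of $A$, equation \eqref{sgr} reads
\begin{equation}\label{res}
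\Gamma=(\zeta-A)^{-1}\big(\zeta\Gamma-\dot\Gamma+f(\Gamma)\big).
\end{equation}
Both sides are holomorphic, so the equation holds at all complex times. Thus $\Gamma$ solves \eqref{sgr} along horizontal lines, and \eqref{tilt} along lines of direction $e^{-\mi\theta}$.

\medskip\noindent
\textbf{Step 1: Recurrence.}
Since $\Gamma$ is not constant, $d\ge1$. So $W_-$ is unstable, and $D:=\|W_--W_+\|>0$. A real time shift makes the $a_j$ as small as we wish. By the identity theorem, \eqref{P} then extends to $\operatorname{Re}t\le0$, and we may assume
\begin{equation}\label{near}
\|\Gamma(\mi s)-W_-\|\le D/2\qquad\text{for all } s\in\R,
\end{equation}
because the $\mu_j$ are real. Dirichlet's approximation theorem gives $s_n\to+\infty$ with $e^{\mi\mu_js_n}\to1$ for all $j$. Hence $\Gamma(\mi s_n)\to\Gamma(0)$.

Fix $R>0$ with $\|\Gamma(R)-W_+\|<\delta$. By \eqref{decay}, the integral $B:=\int_0^\infty\|\Gamma(r)-W_+\|\,dr$ is finite. By (a), all large $s=s_n$ satisfy
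\begin{equation}\label{top}
\int_0^R\|\Gamma(r+\mi s)-W_+\|\,dr\le B+1,\qquad\|\Gamma(R+\mi s)-W_+\|<\delta.
\end{equation}

\noindent
\textbf{Step 2: The trapezoid.}
For these $s$, integrate $\Gamma-W_+$ around the trapezoid with vertices
\[
0,\qquad\mi s,\qquad R+\mi s,\qquad R+s\cot\theta.
\]
The integral over the left side has norm at least $sD/2$, by \eqref{near}. The bottom contributes at most $B$, and the top at most $B+1$. The remaining side leaves $R+\mi s$ in direction $e^{-\mi\theta}$. By \eqref{top} and \eqref{decay}, it contributes at most $C/\beta$. Cauchy's theorem gives
\[
s_nD/2\le2B+1+C/\beta
\]
for all large $n$. This contradicts $s_n\to\infty$.
\end{proof}

\section{The quadratic heat equation: entire solutions are stationary}\label{Heat}

To prove theorem \ref{thmheat}, we study a spatial average of $w^2$. On a smaller circle in the time plane it is quadratically small. On a larger circle the equation bounds it linearly in $w$. This will violate Hadamard's three circles theorem. We choose the circles by a classical argument of Borel, which we include; compare \cite{Hayman,Macintyre}.

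\begin{lem}\label{growth}
Let $w$ be a non-constant entire function with values in a Banach space. Let $M(\rho):=\max_{|t|\le\rho}\|w(t)\|$ and $K>1$. Then there are arbitrarily large $\rho$, and numbers $q=q(\rho)>1$, such that $M:=M(\rho)$ satisfies
\[
M(\rho/q)\le M/K,\qquad M(q\rho)\le K^{3/2}M,\qquad\max_{|t|\le q\rho}\|\dot w(t)\|\le M^2.
\]
\end{lem}

\begin{proof}
The function $b(\sigma):=\log M(e^\sigma)$ is convex, by the three circles theorem, and tends to infinity. Its right derivative $\nu$ is nondecreasing, and positive on some half line $[\sigma_0,\infty)$. Put $h=h(\sigma):=(\log K)/\nu(\sigma)$. We claim that
\begin{equation}\label{good}
\nu(\sigma)\le e^{b(\sigma)}\qquad\text{and}\qquad\nu(\sigma+3h)\le\tfrac32\nu(\sigma)
\end{equation}
hold for all $\sigma\ge\sigma_0$ outside a set of finite measure. For the first inequality this follows from $\int_{\sigma_0}^\infty\nu e^{-b}\,d\sigma<\infty$. For the second, split the half line into the intervals $I_j$, $j\ge0$, on which $(3/2)^j\le\nu/\nu(\sigma_0)<(3/2)^{j+1}$. Failure at $\sigma\in I_j$ forces $\sigma+3h\notin I_j$. Then $\sigma$ lies within $3h(\sigma_0)(2/3)^j$ of the right endpoint of $I_j$. These lengths are summable, which proves the claim.

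Choose a large $\sigma$ with \eqref{good}, and put $\rho:=e^{\sigma+h}$ and $q:=e^h$. On each third of $[\sigma,\sigma+3h]$, the increment of $b$ lies between $\log K$ and $\frac32\log K$. This gives the first two estimates, and also $M(q^2\rho)\le K^3M$. Since $q^2\rho-q\rho\ge\rho h$ and $\nu(\sigma)\le M$, Cauchy's estimate yields
\[
\max_{|t|\le q\rho}\|\dot w(t)\|\le\frac{K^3M}{\rho h}\le\frac{K^3}{\rho\log K}\,M^2.
\]
For large $\rho$ this is at most $M^2$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thmheat}]
Suppose that $w\colon\C\to H^1$ is a non-constant entire extension of a solution. As in \eqref{res}, it satisfies \eqref{heat}, including the boundary conditions, at all complex times. In particular $w_{xx}$ is continuous. By even reflection, each $w(t,\cdot)$ becomes a $1$-periodic $C^2$ function on $\R$.

Apply lemma \ref{growth} in the sup-norm, with $K=200^2$ and with $\rho$ so large that $M^2\ge|\lambda|$. Choose $|t_0|=\rho$ and $x_0$ with $|w(t_0,x_0)|=M$. Put $\eps:=\frac18M^{-1/2}$ and define the entire function
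\[
g(t):=\int_{-1}^1(1-|y|)\,w(t,x_0+\eps y)^2\,dy.
\]

At time $t_0$ the equation gives $|w_{xx}|\le8M^2$. Taylor's formula with step $M^{-1/2}$ then gives $|w_x|\le6M^{3/2}$, so $|(w^2)_x|\le12M^{5/2}$. The weight $1-|y|$ has mass $1$ and first absolute moment $\frac13$. Hence
\begin{equation}\label{middle}
|g(t_0)|\ge M^2-4\eps M^{5/2}=\tfrac12M^2.
\end{equation}
On the circle $|t|=\rho/q$, the definition of $g$ gives
\begin{equation}\label{inner}
|g(t)|\le K^{-2}M^2.
\end{equation}
On the circle $|t|=q\rho$ we substitute $6w^2=w_t+\lambda-w_{xx}$. The weighted average of $w_{xx}$ equals
\[
\eps^{-2}\big(w(t,x_0+\eps)-2w(t,x_0)+w(t,x_0-\eps)\big).
\]
Therefore
\begin{equation}\label{outer}
|g(t)|\le\tfrac16\big(2M^2+4\eps^{-2}K^{3/2}M\big)\le43K^{3/2}M^2.
\end{equation}
By the three circles theorem, $|g(t_0)|^2$ is at most the product of the bounds \eqref{inner} and \eqref{outer}. With \eqref{middle}, this gives $\frac14\le43K^{-1/2}=\frac{43}{200}$, a contradiction.
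\end{proof}

\section{The quadratic Schr\"odinger equation: blow-up in both time directions}\label{Schro}

The linear part of \eqref{psi} generates a unitary group on $H^1$, and the nonlinearity is a polynomial on this Banach algebra. Picard iteration therefore defines a local flow $S^s$ of mild solutions. Their norm tends to infinity at any finite end of the maximal interval of existence \cite[section 6.1]{Pazy}. Each $S^s$ is holomorphic on its open domain. Indeed, for short times it is a locally uniform limit of polynomial iterates, and longer times follow by composition.

\begin{proof}[Proof of corollary \ref{corpsi}]
If $\psi(s)$ solves \eqref{psi}, so does $\overline{\psi(-s)}$. Real initial data thus have symmetric intervals of existence. If the corollary fails, then
\[
G(r-\mi s):=S^s\Gamma(r)
\]
is defined for all real $r,s$.

Fix $r_0,s_0\in\R$. Parabolic solutions are analytic in time \cite[section 3.4]{Henry}, so $\Gamma$ extends holomorphically to a disk $U$ centered at $r_0$. The extension solves \eqref{heat}, as in \eqref{res}. On vertical chords of $U$, uniqueness for \eqref{psi} gives $\Gamma(r-\mi s)=S^s\Gamma(r)$. The flow property now yields
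\[
G(t-\mi s_0)=S^{s_0}\Gamma(t)\qquad\text{for } t\in U.
\]
The right side is holomorphic in $t$. Since $r_0,s_0$ were arbitrary, $G$ is an entire extension of $\Gamma$. This contradicts theorem \ref{thmheat}.
\end{proof}

\section{Discussion}\label{Dis}

\subsection{Comparison of the proofs}\label{Comp}

The proof in \cite[section 2]{FS} aims at a bound for $\Gamma$ on the whole plane. After establishing recurrence, it shows that $\Gamma$ converges to $W_+$ on every horizontal line, by commutativity of the semiflow in a sector. A sequence of stability estimates and a finite covering make this control uniform over vertical segments. An induction then constructs rectangles which exhaust $\C$ and carry a common bound on their boundaries. The maximum principle and Liouville's theorem finish the argument.

Section \ref{Rec} replaces these steps by one integral. It estimates $\Gamma$ on four segments, and uses only holomorphy between them. In particular, it already excludes a holomorphic extension to a neighborhood of the closed upper half plane. Hypotheses (iii) and (iv) enter only through \eqref{P}. For an orbit in a fast unstable manifold, it therefore suffices to impose them on that manifold.

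The orbit $\Gamma(t)=-\tanh t$ of $\dot w=w^2-1$ shows what the integral measures. Each period $\pi\mi$ along the left side contributes $\pi\mi(W_--W_+)=2\pi\mi$. This is accounted for by one more pole of residue $-1$ inside the clockwise contour.

\subsection{Limits}

In the abstract setting we still need non-resonance at the source and stability of the target. Homoclinic orbits, and with them the prize question of \cite{Fiedler}, are not covered.

Theorem \ref{thmheat} contains the conclusions of \cite[theorems 1.2, 1.3]{FS} on entire extensions. It says nothing about the sets of resonant parameters, which those theorems also describe.

Finally, corollary \ref{corpsi} requires a non-stationary real solution for all real times. At $\lambda=0$ there is none, since the spatial mean $m$ obeys $\dot m\ge6m^2$. The corollary therefore does not decide the conjecture of Cho, Okamoto and Sh\=oji \cite{COS} on global existence for \eqref{psi} with $\lambda=0$ and real data. Jaquette \cite{Jaquette} gives numerical evidence against that conjecture.

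\end{document}
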